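\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=154mm,textheight=235mm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Oe}{\Omega^{\ext}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\hf}{\mathfrak h}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathrm d}

\title[The second exterior Robin eigenvalue: mean width and perimeter]{Optimization of the second Robin eigenvalue on a planar exterior domain under mean width and perimeter constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Krej\v{c}i\v{r}\'ik and Lotoreichik conjectured that the exterior of the disk maximizes the second Robin eigenvalue among exteriors of simply connected planar domains of given area or given perimeter. They recently proved the area statement for convex domains. We show that the perimeter statement is false for every boundary parameter for which it is non-trivial. We then replace the perimeter by that of the convex hull. Under this constraint the disk is the unique maximizer among all simply connected domains once the coupling exceeds an absolute threshold, and among domains with a rotational symmetry at every non-trivial coupling. In both cases this gives the area conjecture without convexity and the perimeter conjecture for convex domains. For arbitrary convex domains we strengthen the known area inequality at every coupling. Non-symmetric domains at bounded coupling are otherwise left open.
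\end{abstract}
\maketitle

\section{Introduction and main results}

Since the Faber--Krahn inequality, the disk has been the first candidate in every planar eigenvalue optimization problem. For Robin conditions with a negative parameter, its role depends on the constraint. On bounded domains it maximizes the lowest eigenvalue at fixed perimeter \cite{AFK}, but not always at fixed area \cite{FK}. It maximizes the second eigenvalue at fixed area in a bounded range of parameters \cite{FL}.

A negative parameter also creates eigenvalues on the exterior $\Oe:=\R^2\setminus\overline\Omega$ of a bounded domain. Throughout, $\Omega\subset\R^2$ is bounded, simply connected and $C^\infty$-smooth. Krej\v{c}i\v{r}\'ik and Lotoreichik \cite{KL18,KL20} showed that the disk maximizes the lowest exterior eigenvalue at fixed area and at fixed perimeter. They conjectured both statements for the second eigenvalue \cite[Conjecture~1.2]{KL24}. For convex $\Omega$ they proved a version with fixed elastic energy \cite{KL24}, improving on \cite{EL}, and then the fixed-area statement \cite[Theorem~1.1]{KL26}. The last paper leaves open the removal of convexity and the perimeter constraint. The coupling at which the second eigenvalue appears does obey the perimeter comparison, by the exterior Weinstock inequality \cite{BGGLP}.

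To state our results, let $\lambda_j^\alpha(\Oe)$ be the $j$-th min--max level in $L^2(\Oe)$ of the form
\[
 \mathfrak q_\alpha[u]=\int_{\Oe}|\nabla u|^2\dd x+\alpha\int_{\partial\Omega}|u|^2\dd s,
 \qquad u\in H^1(\Oe).
\]
The essential spectrum is $[0,\infty)$, so $\lambda_j^\alpha(\Oe)\le0$. Let $\cB_r$ denote a disk of radius $r$. For $\alpha<0$, the function $r\mapsto\lambda_2^\alpha(\cB_r^\ext)$ vanishes for $r\le1/|\alpha|$ and is strictly decreasing afterwards \cite[Proposition~2.4]{KL24}. Let $\cK$ be the closed convex hull of $\Omega$, and define $R$ and $p$ by
\[
 |\Omega|=\pi R^2,\qquad |\partial\cK|=2\pi p.
\]
Thus $2p$ is the mean width of $\Omega$, and $R\le p\le|\partial\Omega|/2\pi$. The second inequality is an equality for convex $\Omega$.

\begin{theorem}\label{thm:width}
There is an absolute constant $M>1$ such that
\begin{equation}\label{eq:main}
 \lambda_2^\alpha(\Oe)\le\lambda_2^\alpha(\cB_p^\ext)
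\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\Omega$ is arbitrary and $\alpha\le-M/p$;
\item[(ii)] $\Omega$ is invariant under a non-trivial rotation and $\alpha\in\R$.
\end{enumerate}
In these cases, if $\alpha<-1/p$, equality holds only for disks.
\end{theorem}

Inequality \eqref{eq:main} implies the fixed-area inequality, with no convexity assumption. For convex $\Omega$ it is the fixed-perimeter inequality. The threshold in (i) does not depend on the shape, and (ii) covers all centrally symmetric domains.

The next result strengthens \cite[Theorem~1.1]{KL26}, which is the case $\varepsilon=0$, in its whole range.

\begin{theorem}\label{thm:convex}
There is an absolute constant $\varepsilon\in(0,1)$ such that, for every convex $\Omega$ and every $\alpha\in\R$,
\[
 \lambda_2^\alpha(\Oe)\le\lambda_2^\alpha\bigl(\cB^\ext_{R+\varepsilon(p-R)}\bigr).
\]
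\end{theorem}

The convex hull cannot be dropped from the definition of $p$. The fixed-perimeter part of \cite[Conjecture~1.2]{KL24} fails whenever the comparison disk has a negative second eigenvalue.

\begin{theorem}\label{thm:counter}
Let $\ell>0$ and $\alpha<-1/\ell$. Then, with the supremum taken over smooth star-shaped domains of perimeter $2\pi\ell$,
\[
 \sup_\Omega\lambda_2^\alpha(\Oe)\ \ge\ \lambda_1^\alpha\bigl(\cB^\ext_{\ell-1/|\alpha|}\bigr)\ >\ \lambda_2^\alpha(\cB_\ell^\ext).
\]
\end{theorem}

From \cite{KL26} we take the distance-dependent phase and its quadratic cancellation estimate. We add three ingredients: an extension of trial functions from $\R^2\setminus\cK$ into the pockets of $\Omega$, a modulation of the amplitude that gains the variance of the normal angle, and a Riccati argument that finds a trial function vanishing near any prescribed normal ray. Orthogonality comes from a degree argument in the spirit of Szeg\H{o} and Hersch \cite{Sz,He}. The counterexample combines boundary oscillations, as used by Bucur and Nahon \cite{BN}, with a degeneration like that of Girouard and Polterovich \cite{GP}. Wang and Wang \cite{WW} recently used a similar concentration of boundary length at a point for the third Robin eigenvalue on bounded surfaces.

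\subsection*{Structure of the paper}
Section~\ref{sec:bessel} collects facts about the disk, and Section~\ref{sec:hull} sets up coordinates based on the convex hull. Symmetric domains are treated in Section~\ref{sec:sym}. Section~\ref{sec:strong} contains the estimates at strong coupling. Theorems~\ref{thm:width} and~\ref{thm:convex} are completed in Section~\ref{sec:proof}, and Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}.

\section{Useful inequalities for the radial profiles}\label{sec:bessel}

For $x>0$ put
\[
 \beta(x):=-\frac{xK_1'(x)}{K_1(x)}=1+\frac{xK_0(x)}{K_1(x)},\qquad B(x):=\beta(x)^2-x^2.
\]
By \cite[Proposition~2.4]{KL24}, if $\alpha<-1/r$ then $\lambda_2^\alpha(\cB_r^\ext)=-k^2$ with $\beta(kr)=|\alpha|r$. If $\alpha<0$ then $\lambda_1^\alpha(\cB_r^\ext)=-k^2$ with $kK_1(kr)/K_0(kr)=|\alpha|$. The left-hand side of the last equation is the minimum of $\int(|\nabla u|^2+k^2|u|^2)\big/\int_{\partial\cB_r}|u|^2$ over $H^1(\cB_r^\ext)$, so it increases with $k$.

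The bounds $2x/(1+\sqrt{1+4x^2})\le K_0(x)/K_1(x)<1$ from \cite[Theorem~1]{Se} and the Bessel equation give
\begin{equation}\label{eq:beta}
 1<\beta<1+x,\qquad B\ge\beta,\qquad x\beta'=B-1.
\end{equation}
Hence $\beta$ is increasing. So is $B$, because $xB'=2(\beta(B-1)-x^2)\ge2(B-\beta)$. Strict log-convexity of $K_1$ gives $(\beta/x)'<0$, and the usual asymptotic expansion gives
\begin{equation}\label{eq:asym}
 \beta(x)=x+\tfrac12+\tfrac3{8x}+O(x^{-2}),\qquad B(x)=x+1+O(x^{-1})\qquad(x\to\infty).
\end{equation}
We use one tabulated value, $K_0(0.8)/K_1(0.8)=0.656\ldots$ \cite[Table~9.8]{AS}. It yields
\begin{equation}\label{eq:num}
 B(0.8)>1.52^2-0.64>1.67.
\end{equation}

\begin{lemma}\label{lem:disks}
If $\alpha<-1/\ell$, then $\lambda_1^\alpha(\cB^\ext_{\ell-1/|\alpha|})>\lambda_2^\alpha(\cB^\ext_\ell)$.
\end{lemma}

\begin{proof}
Put $y=K_0/K_1$, $\sigma=1/\beta(x)$, $\omega=x\sigma$ and $r=x-\omega>0$. We claim that $D(x):=\omega-y(r)$ is positive. By \eqref{eq:beta} and $(\beta/x)'<0$,
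\[
 \omega'=\omega^2+\sigma+\sigma^2-1=(\beta+1-B)\sigma^2\in(0,\sigma^2].
\]
Also $y'(r)=y^2+y/r-1$ and $\omega/r=\sigma+\sigma^2+\sigma^3/(1-\sigma)$. Therefore
\[
 D'-(1-\omega')\Bigl(\omega+y(r)+\frac1r\Bigr)D
 =\omega'^2-(1-\omega')\frac{\sigma^3}{1-\sigma}\le\sigma^4-\sigma^3(1+\sigma)<0.
\]
If $D(x_0)\le0$, then $D$ is negative and decreasing on $(x_0,\infty)$. This contradicts $D(x)\to0$ as $x\to\infty$, and proves the claim.

Now let $\lambda_2^\alpha(\cB_\ell^\ext)=-k^2$ and $x=k\ell$. Then $|\alpha|=k/\omega$ and $k(\ell-1/|\alpha|)=r$. The claim says $kK_1(r)/K_0(r)>|\alpha|$, which means $\lambda_1^\alpha(\cB^\ext_{\ell-1/|\alpha|})>-k^2$.
\end{proof}

\section{Parallel coordinates based on the convex hull}\label{sec:hull}

In Sections~\ref{sec:hull}--\ref{sec:proof} we scale so that $p=1$, and assume that $\Omega$ is not a disk. Inequality \eqref{eq:main} is trivial for $\alpha\ge-1$, so let $\alpha<-1$. Write
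\[
 \lambda_2^\alpha(\cB_1^\ext)=-k^2,\qquad \beta=\beta(k)=|\alpha|,\qquad B=B(k),\qquad
 \hf[u]:=\mathfrak q_\alpha[u]+k^2\|u\|^2_{L^2(\Oe)}.
\]
Let $u_\star>0$ be the ground state on $\Oe$. To obtain \eqref{eq:main} with strict inequality, it suffices to find $u\perp u_\star$ with $\hf[u]<0$.

Since $\overline\Omega$ is a union of disks of a fixed radius, so is $\cK$, and $\partial\cK$ is of class $C^{1,1}$. Let $\gamma(s)$, $s\in\R/2\pi\mathbb Z$, be its counterclockwise arclength parametrization, with outward normal $e^{\ii\theta(s)}$ and curvature $0\le\kappa=\theta'\in L^\infty$. After a rotation, $\psi:=\theta-s$ has mean zero. Set
\[
 \delta^2:=\int_0^{2\pi}\psi^2\dd s,\qquad \xi(s):=\int_0^s\psi.
\]
Then $\delta>0$, as $\Omega$ is not a disk. Since $\psi'=\kappa-1\ge-1$, we have $|\psi|\le\pi/n$ whenever $\psi$ has period $2\pi/n$. In particular $|\psi|\le\pi$.

Outside $\cK$ we use the coordinates $\gamma(s)+te^{\ii\theta(s)}$, $t>0$, and write
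\[
 P=1+t,\qquad w=1+t\kappa=P+t\psi',\qquad g(t)=\frac{K_1(kP)}{K_1(k)}.
\]
The area element is $w\dd s\dd t$, and $|\nabla v|^2=|v_t|^2+|v_s|^2/w^2$. The phase of \cite{KL26} is
\[
 \chi:=s+\frac tP\psi=\theta-\frac\psi P,\qquad \chi_s=\frac wP,\qquad |\nabla\chi|^2=\frac1{P^2}+\frac{\psi^2}{P^4}.
\]
It satisfies
\begin{equation}\label{eq:cancel}
 \int_0^{2\pi}\psi^2w\dd s=P\delta^2,\qquad
 \Bigl|\int_0^{2\pi}\psi'e^{\ii\chi}\dd s\Bigr|\le\frac{\delta^2}{2P}.
\end{equation}
The identity follows from $\int\psi^2\psi'=0$. The inequality is a form of \cite[Lemma~5.1]{KL26}, and we recall why it holds. The curve is closed, so $\int e^{\ii\theta}=\int\kappa e^{\ii\theta}=0$, and integration by parts gives $\int\kappa\psi e^{\ii\theta}=0$. By Taylor's formula, $J:=\int\kappa e^{\ii\chi}$ obeys $|J|\le\int\kappa\psi^2/(2P^2)=\delta^2/(2P^2)$. Finally, $\int we^{\ii\chi}=0$ gives $\int\psi'e^{\ii\chi}=PJ$.

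We call $s$ a \emph{contact point} if $\gamma(s)\in\partial\Omega$. The set $\partial\cK\setminus\partial\Omega$ is a countable union of open segments, the \emph{lids}, on which $\kappa=0$. Each lid $I$ and an arc $S$ of $\partial\Omega$ bound a Jordan domain $\Pi$, a \emph{pocket}. The pockets are the components of $\operatorname{int}\cK\setminus\overline\Omega$. In $\Pi$, let $y$ be the distance to the line containing $I$, let $t=-y$, and let $s$ be the parameter of the nearest point of $\overline I$.

For a Lipschitz function $v$ on $\Pi$ and $u=e^{\beta y}v$, the divergence theorem gives $\int_\Pi\partial_y|u|^2\le\int_S|u|^2-\int_I|u|^2$. Hence
\begin{equation}\label{eq:pocket}
 \int_\Pi\bigl(|\nabla u|^2+k^2|u|^2\bigr)-\beta\int_S|u|^2
 \le\int_\Pi e^{2\beta y}\bigl(|\nabla v|^2-B|v|^2\bigr)-\beta\int_I|u|^2.
\end{equation}
Accordingly, for $t<0$ we set $g(t):=e^{-\beta t}$, and we extend $\chi$ and every angular factor $v(s,t)$ by its value at $t=0$. The resulting trial functions are locally Lipschitz in $\Oe$, with bounded gradient and exponential decay. They therefore belong to $H^1(\Oe)$.

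\begin{lemma}\label{lem:form}
Let $v(s,t)$ be bounded and Lipschitz, with $|v_s(s,0)|^2\le B|v(s,0)|^2$ a.e. Then
\[
 \hf[gv]\le\int_0^\infty\Bigl(g^2I_1+\frac{|gg'|}PI_2\Bigr)\dd t,
\]
where
\[
 I_1(t):=\int_0^{2\pi}\Bigl(|\nabla v|^2-\frac{|v|^2}{P^2}\Bigr)w\dd s,\qquad
 I_2(t):=\int_0^{2\pi}\psi'|v|^2\dd s.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pocket} and the hypothesis, $\hf[gv]$ is at most the same form taken on $\R^2\setminus\cK$. Integrate the term $wgg'\partial_t|v|^2$ by parts in $t$. Since $g(0)=1$ and $g'(0)=-\beta$, the boundary contribution cancels the Robin term. It remains to use the Bessel equation in the form $-(wg')'+k^2wg=-wg/P^2+|g'|\psi'/P$.
\end{proof}

\section{Domains with a rotational symmetry}\label{sec:sym}

\begin{proof}[Proof of Theorem~\ref{thm:width}\,(ii)]
As $\Omega$ is not a disk, it is invariant under the rotation by some angle $2\pi/n$, $n\ge2$. We take the origin as the centre. The ground state is invariant too. Both trial functions below are multiplied by $e^{2\pi\ii/n}$ under the rotation, so they are orthogonal to $u_\star$.

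\emph{The case $k\ge0.8$.} Take $v=e^{\xi/2+\ii\chi}$. Lemma~\ref{lem:form} applies, because at $t=0$
\[
 |v_s/v|^2=1+\psi^2/4\le1+\pi^2/16<1.67<B.
\]
Put $Z=\int e^\xi\psi^2\dd s>0$. Integration by parts gives $I_2=-Z$ and $\int e^\xi\psi^2w=PZ-\frac t3\int e^\xi\psi^4\le PZ$. Hence
\[
 I_1=\int_0^{2\pi}e^\xi\psi^2\Bigl(\frac1{4w}+\frac w{P^4}\Bigr)\dd s\le Z\Bigl(\frac14+\frac1{P^3}\Bigr).
\]
Write $z=1/P$ and $q=|g'|/g$. The integral of $(g^2(1-z))'=g^2(z^2-2q(1-z))$ over $(0,\infty)$ vanishes. Therefore
\[
 \hf[gv]\le-Z\int_0^\infty g^2\Bigl(qz-\frac14-z^3\Bigr)\dd t
 =-Z\int_0^\infty g^2\Bigl(\frac q2(1+z)-\frac14-\frac{z^2}4-z^3\Bigr)\dd t.
\]
By \eqref{eq:num}, $q^2=k^2+B(kP)z^2\ge0.64+1.67z^2\ge(\frac12+z)^2$. The last bracket in the display is thus at least $\frac34z+\frac14z^2-z^3$, which is positive for $0<z<1$. So $\hf[gv]<0$.

\emph{The case $k<0.8$.} We use conformal transplantation, as in \cite{Sz}. Let $\Phi(\zeta)=c\zeta+O(1)$, $c>0$, map $\{|\zeta|>1\}$ conformally onto $\Oe$. By uniqueness, $\Phi$ commutes with the rotation. The capacity $c$ satisfies $c\le\operatorname{cap}\cK\le|\partial\cK|/2\pi=1$. Expand
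\[
 \Phi'=\sum_{j\ge0}a_j\zeta^{-j}=\Bigl(\sum_{j\ge0}f_j\zeta^{-j}\Bigr)^2,\qquad a_0=c,\quad a_1=f_1=0.
\]
Then $\ell:=|\partial\Omega|/2\pi=\sum|f_j|^2\ge1$.

Let $G(r)=g(r-1)$ and $u(\Phi(re^{\ii\varphi}))=G(r)e^{\ii\varphi}$. Since $\int_1^\infty(G'^2+G^2/r^2+k^2G^2)r\dd r=\beta$, conformal invariance gives
\begin{equation}\label{eq:conf}
 \frac{\hf[u]}{2\pi}=\sum_{j\ge0}m_j|a_j|^2-m_0-\beta(\ell-1),\qquad m_j:=k^2\int_1^\infty G^2r^{1-2j}\dd r.
\end{equation}
The identity $(r^2G'^2-(k^2r^2+1)G^2)'=-2k^2rG^2$ gives $m_0=(B-1)/2$. The function $G(r)=\exp(-\int_1^r\beta(kx)\dd x/x)$ is at most $1/r$ and decreases with $k$. Together with \eqref{eq:num}, this shows
\[
 m_j\le\frac{k^2}{2j}\quad(j\ge1),\qquad \frac{m_0}{k^2}\ge\frac{B(0.8)-1}{1.28}>\frac12.
\]
For $j\ge2$, the sum $a_j=\sum_if_if_{j-i}$ has at most $j$ non-zero terms. As in Carleman's inequality \cite{Ca}, Cauchy--Schwarz now gives $\sum m_j|a_j|^2<m_0\ell^2$. The inequality is strict because $\Phi$ is not affine.

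Put $b=\beta-1$, so that $b<k<0.8$ and $m_0=(b^2+2b-k^2)/2<b$. If $\ell\le1/b$, then \eqref{eq:conf} gives
\[
 \frac{\hf[u]}{2\pi}<(\ell-1)\bigl(b(\ell+1)-1-b\bigr)\le0.
\]
If $\ell>1/b$, then $\beta(\ell-1)>(1-b^2)/b>0.45$. The area theorem $\sum_{j\ge2}|a_j|^2/(j-1)\le c^2\le1$ then gives $\hf[u]/2\pi<k^2/2-0.45<0$.
\end{proof}

\section{Estimates at strong coupling}\label{sec:strong}

In this section $k$ is larger than an absolute constant. The letters $C,c$ denote positive absolute constants. The symbol $o(1)$ refers to $k\to\infty$ and is uniform in $\Omega$ and in all parameters. For $a\in[0,1]$ and $\sigma\in\R$ we use the phases
\[
 \Theta_{a,\sigma}:=\chi+a\sin(\chi-\sigma).
\]
For real $\rho$ one has $\hf[\rho e^{\ii\Theta}]=\hf[\rho]+\int\rho^2|\nabla\Theta|^2$.

\subsection{A modulated amplitude}

\begin{lemma}\label{lem:U}
Let $\eta=\xi-\min\xi$ and $\rho_{a,\sigma}:=g\,\bigl(1-\tfrac23a\cos(\chi-\sigma)+\eta\bigr)^{1/2}$. Then
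\[
 \hf[\rho_{a,\sigma}e^{\ii\Theta_{a,\sigma}}]<0\qquad\text{for all }a\in[0,1],\ \sigma\in\R.
\]
\end{lemma}

\begin{proof}
Put $\phi=1-\frac23a\cos(\chi-\sigma)\ge\frac13$, $Y=1+a\cos(\chi-\sigma)$ and $v=\sqrt{\phi+\eta}\,e^{\ii\Theta_{a,\sigma}}$. At $t=0$ we have $|v_s|\le C|v|$, so Lemma~\ref{lem:form} applies. By \eqref{eq:cancel} and $\eta'=\psi$,
\[
 I_2\le-\delta^2+\tfrac13\delta^2=-\tfrac23\delta^2.
\]
Using $0\le\eta\le C\delta\le C$, we find
\[
 |\nabla v|^2-\frac{|v|^2}{P^2}\le\frac1{P^2}\Bigl(\frac{(\partial_\chi\phi)^2}{4\phi}+\phi(Y^2-1)\Bigr)
 +C\Bigl(\frac{a|\psi|}w+\frac{\psi^2}{w^2}+\frac{\psi^2}{P^4}+\frac{a\delta}{P^2}\Bigr).
\]
The mean over $\chi$ of the first bracket is
\[
 \tfrac14\Bigl(1-\sqrt{1-\tfrac49a^2}\Bigr)+\tfrac12a^2-\tfrac23a^2\le-\tfrac1{18}a^2.
\]
Since $w\dd s=P\dd\chi$, it follows that $I_1\le-\pi a^2/(9P)+C(a\delta+\delta^2)$.

The bounds $k\le|g'|/g\le\beta$ give $\int g^2\le1/(2k)$, $\int g^2/P\ge1/(3k)$ and $\int|gg'|/P\ge1/3$. Hence
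\[
 \hf[gv]\le\frac1k\Bigl(-\frac{\pi a^2}{27}+Ca\delta+C\delta^2\Bigr)-\frac29\delta^2
 \le\Bigl(\frac Ck-\frac29\Bigr)\delta^2<0.\qedhere
\]
\end{proof}

\subsection{Cutting at contact points}

Fix $\sigma$ and put
\begin{gather*}
 \Theta=\Theta_{1,\sigma},\qquad V(s)=(1+\cos(s-\sigma))^2(1+\psi(s)^2)\le C,\\
 \Gamma=k+\tfrac1{20},\qquad E=k+\tfrac{19}{20},\qquad \mu=\tfrac12\sqrt k.
\end{gather*}

\begin{lemma}\label{lem:cut}
Let $s_1<s_2<s_1+2\pi$ be contact points, and let $f>0$ be Lipschitz on $[s_1,s_2]$ with $|f'|\le\mu f$. Then there is $0\le\rho\in H^1(\Oe)$, vanishing wherever $s\notin[s_1,s_2]$, such that
\[
 2\beta\,\hf[\rho e^{\ii\Theta}]\le\int_{s_1}^{s_2}\bigl(f'^2+(\Gamma\kappa-E+V)f^2\bigr)\dd s+Ck\bigl(f(s_1)^2+f(s_2)^2\bigr).
\]
\end{lemma}

\begin{proof}
Consider the part of $\R^2\setminus\operatorname{int}\cK$ over $[s_1,s_2]$, together with the pockets whose lids lie in this arc. Let $d$ be zero in the first set, and let it be the distance to the lid in each pocket. On this region define
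\[
 \zeta=\min\{1,\ k(s-s_1+d),\ k(s_2-s+d)\},\qquad \rho=e^{-\beta t}f(s)\zeta,
\]
and set $\rho=0$ elsewhere.

We apply \eqref{eq:pocket} with $v=f\zeta e^{\ii\Theta}$. In the pockets $|\nabla\Theta|\le2$, and $\mu^2+4\le B$. Thus the integrand $e^{2\beta y}(|\nabla v|^2-B|v|^2)$ is non-positive where $\zeta=1$. The pocket points with $k|s-s_j|+kd<1$ lie in the disk of radius $1/k$ around $\gamma(s_j)$. At these points $e^{\beta y}\le C$, $f\le Cf(s_j)$ and $|\nabla\zeta|\le2k$. The pocket integrals therefore add up to at most $C(f(s_1)^2+f(s_2)^2)$.

Outside $\cK$ the function $F=f\zeta$ depends only on $s$. The form on $\R^2\setminus\cK$, including the Robin term on $\partial\cK$, equals
\[
 \int_{s_1}^{s_2}\!\int_0^\infty e^{-2\beta t}\Bigl(\frac{F'^2}w+\bigl(w|\nabla\Theta|^2-Bw+\beta\kappa\bigr)F^2\Bigr)\dd t\dd s.
\]
We have $|\nabla\Theta|^2\le V+Ct$. By \eqref{eq:asym}, $\beta-B/(2\beta)=k+O(1/k)$ and $B=k+1+O(1/k)$. After integrating in $t$, we see that $2\beta$ times this expression is at most $\int(F'^2+(\Gamma\kappa-E+V)F^2)\dd s$.

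Finally, $F$ differs from $f$ only within distance $1/k$ of the points $s_j$. There $0\le F\le f\le Cf(s_j)$ and $|F'|\le Ckf(s_j)$. As $\Gamma\kappa+V\ge0$, replacing $F$ by $f$ costs at most $Ck(f(s_1)^2+f(s_2)^2)$.
\end{proof}

\subsection{A Riccati argument}

\begin{lemma}\label{lem:K}
For every $\sigma$ there is $0\le\rho\in H^1(\Oe)$ that vanishes wherever $s$ is sufficiently close to $\sigma$ and satisfies $\hf[\rho e^{\ii\Theta_{1,\sigma}}]<0$.
\end{lemma}

\begin{proof}
On $[\sigma,\sigma+2\pi]$ let $\vartheta=\theta-\theta(\sigma)$ and $W=1-\cos\vartheta$. Since $\theta$ is continuous and constant on lids, there are contact points $s_\pm\in(\sigma,\sigma+2\pi)$ with $\vartheta(s_-)=1/k$ and $\vartheta(s_+)=2\pi-1/k$.

For $m\in\R$ put
\[
 \widehat m=\max\{-\mu,\min\{m,\mu\}\},\qquad h(m)=2m\widehat m-\widehat m^2.
\]
Thus $h(m)=m^2$ for $|m|\le\mu$, and $h(m)=2\mu|m|-\mu^2$ otherwise. Choose a Lipschitz function $\varsigma\colon\R\to[0,1]$ that equals $1$ below $k^2$ and $0$ above $2k^2$. On $[s_-,s_+]$ solve
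\[
 m'=\Gamma\kappa\,\varsigma(m)-E+V-h(m),\qquad m(s_-)=k^2.
\]
The right-hand side is globally Lipschitz in $m$, so the solution exists. As $V<E$, we have $m\le2k^2$, and $m$ decreases on lids.

\emph{Step 1: the trial function.} Suppose that $m(s_2)\le-k^2$ at some contact point $s_2\in[s_-,s_+]$. Let $s_1$ be the last contact point in $[s_-,s_2]$ with $m(s_1)\ge k^2$. On $(s_1,s_2)$ we have $\kappa\varsigma(m)=\kappa$ a.e. Take $f=\exp\int\widehat m$. Then $|f'|\le\mu f$ and
\[
 (mf^2)'=f'^2+(\Gamma\kappa-E+V)f^2.
\]
Lemma~\ref{lem:cut} gives $\rho$ with $2\beta\,\hf[\rho e^{\ii\Theta}]\le(Ck-k^2)(f(s_1)^2+f(s_2)^2)<0$, as required.

It remains to rule out the case that $m>-k^2$ at all contact points of $[s_-,s_+]$. In that case $|m|\le2k^2$ on the whole interval.

\emph{Step 2: an integral inequality.} Define
\[
 N(s):=\int_0^{m(s)}\frac{E\dd x}{E+h(x)},\qquad\text{so that}\quad |N|\le\min\{|m|,\ C\sqrt k\log k\}.
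\]
Multiplying $m'+E+h(m)\le\Gamma\kappa+V$ by $E/(E+h(m))$ gives
\begin{equation}\label{eq:nu}
 \nu:=\Gamma\kappa+V-E-N'\ \ge\ \frac{\Gamma h(m)}{E+h(m)}\,\kappa\ \ge0.
\end{equation}
Because the curve is closed, $\int W\dd s=\int W\kappa\dd s=2\pi$ over a full period. Outside $(s_-,s_+)$ we have $W\le k^{-2}$. Integrating by parts and using $E-\Gamma=\frac9{10}$, we obtain
\begin{equation}\label{eq:dual}
 \int_{s_-}^{s_+}W\nu\dd s\le-\frac{9\pi}5+\int_{s_-}^{s_+}WV\dd s+\int_{s_-}^{s_+}N\sin\vartheta\,\kappa\dd s+o(1).
\end{equation}

\emph{Step 3: the hull is nearly round.} The right-hand side of \eqref{eq:dual} is at most $C\sqrt k\log k$. Let $T$ be the interval on which $k^{-1/8}\le\vartheta\le2\pi-k^{-1/8}$. There $W\ge ck^{-1/4}$, so $\int_T\nu\le Ck^{3/4}\log k$. Integrating the definition of $\nu$ over subintervals of $T$ and dividing by $k$, we see that $\vartheta-s$ is constant on $T$ up to $o(1)$.

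Hence $|T|=2\pi-o(1)$. By monotonicity, $\vartheta=s-\sigma+o(1)$ on all of $[\sigma,\sigma+2\pi]$. Since $\psi$ has mean zero, $\psi=o(1)$, and
\[
 \int_{s_-}^{s_+}WV\dd s\le\int_0^{2\pi}(1-\cos x)(1+\cos x)^2\dd x+o(1)=\pi+o(1).
\]

\emph{Step 4: the contradiction.} By \eqref{eq:nu}, \eqref{eq:dual} and Step 3,
\begin{equation}\label{eq:contra}
 \frac{4\pi}5\le\int_{s_-}^{s_+}\mathcal R\,\kappa\dd s+o(1),\qquad
 \mathcal R:=N\sin\vartheta-\frac{\Gamma h(m)}{E+h(m)}W.
\end{equation}
Where $|m|\le k^{2/5}$, we have $h(m)=m^2=o(k)$, and so
\[
 \mathcal R\le|m\sin\vartheta|-(1-o(1))m^2W\le(1+o(1))\frac{1+\cos\vartheta}4.
\]
Where $|m|>k^{2/5}$, we have, with $\vartheta_*=\min\{\vartheta,2\pi-\vartheta\}$,
\[
 \mathcal R\le\bigl(C\sqrt k\,(\log k)\,\vartheta_*-ck^{4/5}\vartheta_*^2\bigr)_+.
\]
Both majorants are non-negative functions of $\vartheta$, and $\kappa\dd s=\mathrm d\vartheta$. Their integrals over $(0,2\pi)$ are $\pi/2+o(1)$ and $O(k^{-1/10}\log^3k)$, respectively. This contradicts \eqref{eq:contra} for large $k$.
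\end{proof}

\section{Completion of the variational proofs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}\,(i)]
Choose $M$ so that Lemmas~\ref{lem:U} and~\ref{lem:K} hold for $\beta\ge M$. If $\rho=(\sum\tau_j\rho_j^2)^{1/2}$, with constants $\tau_j\ge0$ of sum one and $\rho_j\ge0$, then $|\nabla\rho|^2\le\sum\tau_j|\nabla\rho_j|^2$. For a fixed phase $\Theta$, it follows that
\begin{equation}\label{eq:convexity}
 \hf[\rho e^{\ii\Theta}]\le\sum\tau_j\,\hf[\rho_je^{\ii\Theta}].
\end{equation}

A function that satisfies the conclusion of Lemma~\ref{lem:K} for one $\sigma$ also satisfies it for all nearby values. So there is a finite continuous partition of unity $(\tau_j)$ on $\R/2\pi\mathbb Z$, with functions $\rho_j$ that satisfy this conclusion for every $\sigma\in\operatorname{supp}\tau_j$. Put $\widetilde\rho_\sigma=(\sum\tau_j(\sigma)\rho_j^2)^{1/2}$. This function vanishes near $s=\sigma$, and $\hf[\widetilde\rho_\sigma e^{\ii\Theta_{1,\sigma}}]<0$ by \eqref{eq:convexity}. Define
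\[
 u_{a,\sigma}:=\begin{cases}
 \rho_{a,\sigma}\,e^{\ii\Theta_{a,\sigma}},&0\le a\le1,\\[2pt]
 \bigl((2-a)\rho_{1,\sigma}^2+(a-1)\widetilde\rho_\sigma^{\,2}\bigr)^{1/2}e^{\ii\Theta_{1,\sigma}},&1\le a\le2,\\[2pt]
 \widetilde\rho_\sigma\,e^{\ii\sigma+\ii(3-a)(\Theta_{1,\sigma}-\sigma)},&2\le a\le3.
 \end{cases}
\]
In the last line we use the branch of $\Theta_{1,\sigma}$ given by $\sigma<s<\sigma+2\pi$. This is allowed because $\widetilde\rho_\sigma$ vanishes near the cut.

Every member of the family satisfies $\hf[u_{a,\sigma}]<0$. In the first range this is Lemma~\ref{lem:U}. In the second it follows from \eqref{eq:convexity}. In the third, the gradient of the phase only decreases.

The family is continuous in $L^2(\Oe)$, is $2\pi$-periodic in $\sigma$, and does not depend on $\sigma$ at $a=0$. Hence $ae^{\ii\sigma}\mapsto(u_{a,\sigma},u_\star)_{L^2}$ is a continuous map from the closed disk of radius $3$ to $\mathbb C$. On the boundary it is a positive multiple of $e^{\ii\sigma}$, so it has a zero. The corresponding function $u_{a,\sigma}$ proves \eqref{eq:main} with strict inequality.
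\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $p=1$, let $\Omega$ be convex and not a disk, and set
\[
 \varepsilon:=\frac12\int_0^\infty\frac{te^{-2Mt}}{P^3}\dd t,\qquad r_*:=R+\varepsilon(1-R)<1.
\]
The claim is trivial for $\alpha\ge-1/r_*$, and it follows from Theorem~\ref{thm:width}\,(i) for $\alpha\le-M$. In the remaining range, redefine $k$ and $\hf$ by $-k^2=\lambda_2^\alpha(\cB_{r_*}^\ext)$. Put $r=r_*+t$ and $g=K_1(kr)/K_1(kr_*)$, so that $e^{-Mt}\le g\le1$.

Take the trial functions $u_0=g$ and $u_1=ge^{\ii\chi}$ of \cite{KL26}. The computations in Sections~4 and~5 of that paper give $\hf[u_0]<\hf[u_1]$ and
\begin{gather*}
 \hf[u_1]=2\pi\int_0^\infty\Bigl((g'^2+k^2g^2)P+\frac{g^2}P\Bigr)\dd t+2\pi\alpha+\delta^2\int_0^\infty\frac{g^2}{P^3}\dd t,\\
 |\hf[u_1,u_0]|\le\frac{\delta^2}2\int_0^\infty\frac{|gg'|}{P^2}\dd t.
\end{gather*}
Lemmas~3.1 and~2.1 of the same paper give $\delta^2\le2\pi(1-R^2)\le4\pi(1-R)$ and
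\[
 \int_0^\infty\Bigl(g'^2+k^2g^2+\frac{g^2}{r^2}\Bigr)P\dd t+\alpha=-(1-r_*)\int_0^\infty\frac{|gg'|}r\dd t.
\]
Moreover, $r\le P$ and $P/r^2-1/P\ge2(1-r_*)/P^2$. With $\varpi:=|gg'|/P+2g^2/P^2$, we conclude that
\[
 \hf[u_1]+|\hf[u_1,u_0]|\le-2\pi(1-r_*)\int_0^\infty\varpi\dd t+\frac{\delta^2}2\int_0^\infty\frac\varpi P\dd t
 \le2\pi(1-R)\int_0^\infty\varpi\Bigl(\varepsilon-\frac tP\Bigr)\dd t.
\]
The last integral is negative, since $\int\varpi\le5/2$ and $\int\varpi t/P\ge4\varepsilon$. Thus $\hf$ is negative definite on the span of $u_0$ and $u_1$, and the min--max principle finishes the proof.
\end{proof}

\section{Failure of the perimeter comparison}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The strict inequality is Lemma~\ref{lem:disks}. Put $r_0=\ell-1/|\alpha|$, and fix any $k>0$ with $-k^2<\lambda_1^\alpha(\cB_{r_0}^\ext)$. We construct a smooth star-shaped $\Omega$ of perimeter $2\pi\ell$ with $\lambda_2^\alpha(\Oe)\ge-k^2$.

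We have $kK_1(kr)/K_0(kr)>|\alpha|$ at $r=r_0$, and hence also for some $r\in(r_0,\ell)$. Fix this $r$. For $u\in H^1(\cB_r^\ext)$, write $\cE[u]=\int_{\cB_r^\ext}(|\nabla u|^2+k^2|u|^2)$, and let $u(\varphi)$ be the trace as a function of the polar angle. There is $\tau<1$ such that
\begin{equation}\label{eq:tau}
 |\alpha|r\int_0^{2\pi}|u|^2\dd\varphi\le\tau\cE[u],\qquad |\alpha|(\ell-r)\le\tau.
\end{equation}

\emph{Step 1: a concentrated weight.} Let $\mathsf P_j(\varphi)$ be the Poisson kernel of the unit disk at the point $1-1/j$, normalized to have mean one. Put $\mathsf V_j[u]=\min_{z\in\mathbb C}\int|u-z|^2\mathsf P_j\dd\varphi$. Then
\begin{equation}\label{eq:var}
 \mathsf V_j[u]\le\int_{\cB_r^\ext}|\nabla u|^2.
\end{equation}
Indeed, if $u_n$ are the Fourier coefficients of the trace, the right-hand side is at least $2\pi\sum|n||u_n|^2$. This quantity dominates the variance for $\mathsf P_1\equiv1$, and it is M\"obius invariant. Also, $\mathsf V_j[u]\to0$ for each fixed $u$. This is clear for continuous traces, and follows in general from \eqref{eq:var} by density.

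The weight $\mathsf w_j:=r+(\ell-r)\mathsf P_j$ has integral $2\pi\ell$. We claim that, for some $j$,
\begin{equation}\label{eq:weighted}
 |\alpha|\int_0^{2\pi}\mathsf w_j|u|^2\dd\varphi\le\frac{1+\tau}2\,\cE[u]
 \qquad\text{whenever}\quad\int_0^{2\pi}u\,\mathsf P_j\dd\varphi=0.
\end{equation}
Otherwise there are functions $u^{(j)}$ that violate \eqref{eq:weighted} and have $\cE[u^{(j)}]=1$. Along a subsequence they converge weakly to some $u$, and their traces converge in $L^2$. Since $\mathsf V_j^{1/2}$ is a seminorm, \eqref{eq:var} gives
\[
 \int|u^{(j)}|^2\mathsf P_j\dd\varphi=\mathsf V_j[u^{(j)}]\le\cE[u^{(j)}-u]+o(1)=1-\cE[u]+o(1).
\]
By \eqref{eq:tau}, the left-hand side of \eqref{eq:weighted} is then at most $\tau\cE[u]+\tau(1-\cE[u])+o(1)=\tau+o(1)$. This is a contradiction. Fix $j$ for which \eqref{eq:weighted} holds.

\emph{Step 2: realizing the weight by oscillations.} As $\mathsf w_j>r$, the equation
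\[
 \frac1{2\pi}\int_0^{2\pi}\sqrt{r^2+A(\varphi)^2\cos^2x}\,\dd x=\mathsf w_j(\varphi)
\]
defines a smooth periodic function $A>0$. For large $n$, let $\Omega_n\subset\cB_r$ be the star-shaped domain bounded by the polar graph $r-A(\varphi)(1+\sin n\varphi)/n$. Its arclength density is $\sqrt{r^2+A^2\cos^2n\varphi}+O(1/n)$. These densities are uniformly bounded and converge weak-$*$ to $\mathsf w_j$. In particular, $|\partial\Omega_n|\to2\pi\ell$.

Let $u\in H^1(\Omega_n^\ext)$, and let $\cE_n[u]\ge\cE[u]$ be the same energy taken over $\Omega_n^\ext$. Integration along radial segments shows that the traces of $u$ on $\partial\Omega_n$ and on $\partial\cB_r$ differ in $L^2(\mathrm d\varphi)$ by $O(n^{-1/2})\cE_n[u]^{1/2}$. The traces on $\partial\cB_r$ of functions with $\cE[u]\le1$ form a precompact subset of $L^2$, so the weak-$*$ convergence is uniform on them. With \eqref{eq:weighted}, this gives
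\[
 |\alpha|\int_{\partial\Omega_n}|u|^2\dd s\le\Bigl(\frac{1+\tau}2+o(1)\Bigr)\cE_n[u]
\]
on a subspace of codimension one, uniformly in $u$.

Dilating $\Omega_n$ to have perimeter exactly $2\pi\ell$ changes both sides only by factors $1+o(1)$. For large $n$, the dilated domain $\Omega$ therefore satisfies $\mathfrak q_\alpha[u]\ge-k^2\|u\|^2$ on a subspace of codimension one. Hence $\lambda_2^\alpha(\Oe)\ge-k^2$. Letting $-k^2\uparrow\lambda_1^\alpha(\cB_{r_0}^\ext)$ completes the proof.
\end{proof}

\begin{remark}[Why the convex hull appears]
The domains just constructed hide a length close to $2\pi/|\alpha|$ in tiny pockets near one point. This length uses up perimeter, but it carries only one low eigenvalue and it is invisible to the convex hull. Inequality \eqref{eq:pocket} describes the opposite effect: pockets cannot raise the energy of a trial function whose logarithmic derivative along the lids is at most $\sqrt B$.
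\end{remark}

\begin{remark}[Scope and open cases]
We expect \eqref{eq:main} to hold for all $\Omega$ and all $\alpha$. We have not proved it for domains without rotational symmetry in the range $1<|\alpha|p<M$, and we have not computed $M$. The fixed-area conjecture for non-convex domains and the fixed-perimeter conjecture for convex domains thus remain open only for such domains and only in this range. In particular, the fixed-area conjecture holds for all $\alpha$ when $p\ge MR$. The exact value of the supremum in Theorem~\ref{thm:counter} is also open.
\end{remark}

\end{document}
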